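\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\hom}{{hom}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Lone}{{\mathcal L}^1}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}

\title[Helly's Theorem for systems of generalized Young measures]
{A short proof of Helly's Theorem for systems of generalized Young measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Helly type theorem of Dal Maso, DeSimone, Mora,
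and Morini for time-dependent systems of generalized Young measures. When time
is replaced by variation, the action of a system on a test function becomes a
Lipschitz function on a cube. This yields a subsequence that converges at all
times, and a formula for the left continuous limit. The theorems of the same
authors on the time derivative are deduced from an elementary lemma on
subadditive functions of intervals.
\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} Young measures, Helly's Theorem, bounded variation,
weak derivatives, absolute continuity

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 28A33, 26A45
}

\tableofcontents

\section{Introduction}

Young measures, which go back to \cite{You}, record the oscillations of a
sequence of functions. If the sequence is bounded only in $L^1$, it may also
concentrate, and both effects are described by the generalized Young measures
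of \cite{Dip-Maj} and \cite{Ali-Bou}.

For functions that depend on time one has to keep track of the correlations
between different instants as well. For this purpose Dal Maso, DeSimone, Mora,
and Morini introduced in \cite{DDMM} the compatible systems
$\mu=(\mu_{t_1\dots t_m})$, which contain one generalized Young measure for each
finite set of times. They applied this notion to plasticity with softening in
\cite{DDMM-visc} and \cite{DDMM-glob}. For systems of ordinary Young measures,
and their relation with stochastic processes, we refer to \cite{Fia}.

The main result of \cite{DDMM} is a Helly type theorem
\cite[Theorem~8.10]{DDMM}. It states that a sequence of systems $\mu^k$ with
equibounded variations, and bounded at one time, has a subsequence that
converges to a left continuous system outside a countable set of times. The
original proof, which is the only one we know, builds the limit in three
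stages. It is defined first on a countable dense set of times. A Cauchy
argument extends it to the points where the limit $V$ of the functions
$V_k(t):=\Var(\mu^k;0,t)$ is left continuous. A second Cauchy argument extends it
to the remaining times, where its properties are recovered by approximation.

In this paper we prove the same theorem (Theorem~\ref{Helly}) by replacing this
construction with a formula. For each $f$ in a countable family of test
functions we write
$$
\langle f,\mu^k_{t_1\dots t_m}\rangle=g^f_k(V_k(t_1),\dots,V_k(t_m))\,,
$$
where the $g_k^f$ are equi-Lipschitz real functions on a fixed cube. All
discontinuities in time are thus carried by the monotone functions $V_k$. Along
a subsequence $g^f_k\to g^f$ uniformly and $V_k\to V$ pointwise, so that $\mu^k$
converges at all times, with no exceptional set. The left continuous system
required by the theorem is given by
$$
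\langle f,\mu_{t_1\dots t_m}\rangle=g^f(V^-(t_1),\dots,V^-(t_m))\,,
$$
where $V^-$ is the left limit of $V$. Left continuity, the bound on the norms,
and the exceptional set can be read off from this formula.

We also give short proofs of the other two results of \cite{DDMM} highlighted by
its authors: the existence of the weak$^*$ derivative at almost every time
(Theorem~\ref{derivative}, which is \cite[Theorem~9.7]{DDMM}), and the integral
formula for the variation of an absolutely continuous system
(Theorem~\ref{ac}, which is \cite[Theorem~10.4]{DDMM}). The original argument
adapts the construction of the metric derivative in \cite{Amb-Til}, and needs a
change of time, a sequence of auxiliary Lipschitz functions, and separate
estimates from above and from below. We observe instead that the increments of
a system, tested with a sublinear function, form a subadditive function of
intervals, which can be differentiated directly.

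The tools are classical. The factorization of a map of bounded variation into a
Lipschitz map and a monotone function can be found in \cite[2.5.16]{Fed}, and
Chistyakov \cite{Chi} combined it with the Arzel\`a--Ascoli Theorem to obtain a
selection principle for maps of one variable; see \cite{Bel-Chi} and
\cite{Fle-Por} for more general selection principles for such maps. A system is
not determined by the curve $t\mapsto\mu_t$, and our observation is that the
same device applies to all its joint measures at once. The functions $g^f_k$
are defined by McShane's extension formula \cite{McS}. Lemma~\ref{subadditive}
belongs to the theory of interval functions of Burkill \cite{Bur} (see also
\cite{Sak} and \cite[Chapter~I]{Rie-Nag}). From \cite{DDMM} we take the
definitions, the use of sublinear test functions, estimate \eqref{estimate},
and the idea of applying the scalar Helly Theorem to $V_k$.

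No result of these papers is assumed. We rely only on the following textbook
theorems (see \cite{Nat} and \cite{Roy}).
\begin{itemize}
\item {\it Helly.} A uniformly bounded sequence of nondecreasing real functions
on $[0,T]$ has a subsequence that converges at every point.
\item {\it Arzel\`a--Ascoli.} A uniformly bounded and equi-Lipschitz sequence of
real functions on a compact cube has a uniformly convergent subsequence.
\item {\it Stone--Weierstrass.} If $K$ is a compact metric space, a linear
subspace of $C(K)$ that contains the constants, separates points, and is stable
under $f\mapsto|f|$ is dense.
\item {\it Lebesgue.} A nondecreasing function $L\colon[a,b]\to\R$ is
differentiable a.e., and $\int_a^b\dot L\,dt\le L(b)-L(a)$, with equality if $L$
is absolutely continuous.
\end{itemize}

\section{Generalized Young measures}

In this section we recall the definition of generalized Young measure and
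select a countable family of test functions.

We fix a compact metric space $X$, a nonnegative Radon measure $\lambda$ with
support $X$, and a number $T>0$. The letter $\Xi$ stands for an arbitrary finite
dimensional Hilbert space, and $z=(\xi,\eta)$ is the generic point of
$\Xi{\times}\R$. Let $C^\hom(X{\times}\Xi{\times}\R)$ be the space of continuous
real functions $f(x,z)$ that are positively one-homogeneous in $z$, with the norm
$$
\|f\|_\hom:=\max_K|f|\,,\qquad K:=X{\times}\{|z|=1\}\,.
$$
Restriction to $K$ identifies it with the separable space $C(K)$.

\begin{definition}\label{GY}
A {\it generalized Young measure\/} is a linear functional $\mu$ on
$C^\hom(X{\times}\Xi{\times}\R)$ such that
\begin{itemize}
\item[(a)] $\langle f,\mu\rangle\ge0$ if $f\ge0$;
\item[(b)] $\langle f,\mu\rangle=0$ if $f$ vanishes on $\{\eta\ge0\}$;
\item[(c)] $\langle\varphi(x)\eta,\mu\rangle=\int_X\varphi\,d\lambda$ for every
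$\varphi\in C(X)$.
\end{itemize}
These functionals form the set $GY(X;\Xi)$. Weak$^*$ convergence $\mu_k\wto\mu$
means that $\langle f,\mu_k\rangle\to\langle f,\mu\rangle$ for every
$f\in C^\hom(X{\times}\Xi{\times}\R)$.
\end{definition}

\begin{remark}\label{norm}
Since $|f|\le\|f\|_\hom|z|$, condition (a) implies that $\mu$ is continuous, with
norm $\|\mu\|_*=\langle|z|,\mu\rangle$. Conditions (b) and (c) are the support
and projection properties of \cite[Section~3]{DDMM}. They give
$\langle|\eta|,\mu\rangle=\lambda(X)$.
\end{remark}

Let $\cS(\Xi)$ be the cone of nonnegative functions in
$C^\hom(X{\times}\Xi{\times}\R)$ that are subadditive in $z$. For such a function
$f(x,z)-f(x,z')\le f(x,z-z')$, hence
\begin{equation}\label{Lip}
|f(x,z)-f(x,z')|\le\|f\|_\hom\,|z-z'|\,.
\end{equation}
We fix a countable dense subset $\cF(\Xi)$ of $\cS(\Xi)$ that contains the
function $|z|$.

\begin{lemma}\label{test}
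The linear span of $\cF(\Xi)$ is dense in $C^\hom(X{\times}\Xi{\times}\R)$. If
$\mu_k\in GY(X;\Xi)$ and $\langle f,\mu_k\rangle$ has a finite limit for every
$f\in\cF(\Xi)$, then $\mu_k$ converges weakly$^*$ to an element of $GY(X;\Xi)$,
which is determined by these limits.
\end{lemma}

\begin{proof}
The cone $\cS(\Xi)$ is stable under sums and maxima. As
$|f-g|=2\max\{f,g\}-(f+g)$, the linear space $\cS(\Xi)-\cS(\Xi)$ is stable under
absolute values. It contains $|z|$, which equals $1$ on $K$, and the functions
$\varphi(x)(e{\,\cdot\,}z)^+$, with $0\le\varphi\in C(X)$ and $e\in\Xi{\times}\R$,
which separate the points of $K$. The first assertion follows from the
Stone--Weierstrass Theorem.

In the second assertion the norms $\|\mu_k\|_*=\langle|z|,\mu_k\rangle$ are
bounded, so by density $\langle f,\mu_k\rangle$ converges for every $f$.
Linearity and conditions (a)--(c) pass to the limit.
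\end{proof}

\section{Compatible systems and their variation}

In this section we recall the notions that appear in the main theorem and prove
the only estimate needed in its proof.

\begin{definition}\label{SGY}
A {\it compatible system\/} $\mu$ assigns an element $\mu_{t_1\dots t_m}$ of
$GY(X;\Xi^m)$ to each finite list $t_1<\dots<t_m$ in $[0,T]$, in such a way that
\begin{equation}\label{compatib}
\langle f,\mu_{s_1\dots s_n}\rangle=
\langle f(x,\xi_{s_1},\dots,\xi_{s_n},\eta),
\mu_{t_1\dots t_m}(x,\xi_{t_1},\dots,\xi_{t_m},\eta)\rangle
\end{equation}
for every sublist $s_1<\dots<s_n$ and every
$f\in C^\hom(X{\times}\Xi^n{\times}\R)$. These systems form the set
$SGY([0,T],X;\Xi)$. A system is {\it left continuous\/} if, for every list
$t_1<\dots<t_m$, we have $\mu_{s_1\dots s_m}\wto\mu_{t_1\dots t_m}$ as
$s_i\to t_i$ with $0\le s_i\le t_i$.
\end{definition}

It is convenient to allow unordered and repeated times. Given
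$\bt=(t_1,\dots,t_m)\in[0,T]^m$ and $f\in C^\hom(X{\times}\Xi^m{\times}\R)$, the
function $f(x,\xi_{t_1},\dots,\xi_{t_m},\eta)$ can be paired with
$\mu_{a_1\dots a_n}$ for any list $a_1<\dots<a_n$ that contains all the $t_i$. By
\eqref{compatib} the result does not depend on the list. We denote it by
$$
\langle f(x,\xi_{t_1},\dots,\xi_{t_m},\eta),\mu\rangle
\qquad\hbox{or}\qquad\langle f,\mu_\bt\rangle\,.
$$
The pairing $\langle\,\cdot\,,\mu\rangle$ is linear and monotone, because
finitely many expressions of this kind can be computed with a common list.

\begin{remark}\label{limits}
Let $\mu^k$ be compatible systems such that $\langle f,\mu^k_\bt\rangle$ has a
finite limit for all $m$, $f\in\cF(\Xi^m)$, and $\bt\in[0,T]^m$. Then there is a
compatible system $\mu$ with $\mu^k_\bt\wto\mu_\bt$ for every $\bt$. Indeed, the
weak$^*$ limits exist by Lemma~\ref{test}, and \eqref{compatib} passes to the
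limit.
\end{remark}

\begin{definition}\label{variation}
Let $h\colon\Xi\to[0,+\infty)$ be positively one-homogeneous and subadditive
(hence convex and continuous). For $0\le a\le b\le T$ the {\it $h$-variation\/}
of a compatible system $\mu$ on $[a,b]$ is
$$
\Var_h(\mu;a,b):=\sup\Big\{\sum_{i=1}^n
\langle h(\xi_{t_i}-\xi_{t_{i-1}}),\mu\rangle:\ a=t_0<\dots<t_n=b\Big\}\,,
$$
which is $0$ if $a=b$. The {\it variation\/} $\Var(\mu;a,b)$ corresponds to
$h(\xi)=|\xi|$.
\end{definition}

\begin{remark}\label{rem:estimate}
Assume that $\Var(\mu;0,T)<+\infty$ and let $V(t):=\Var(\mu;0,t)$. If $s<t$, by
appending $t$ to the partitions of $[0,s]$ we get
\begin{equation}\label{increment}
V(s)+\langle|\xi_t-\xi_s|,\mu\rangle\le V(t)\,.
\end{equation}
In particular $V$ is nondecreasing. By \eqref{Lip} and \eqref{increment}, for
every $f\in\cS(\Xi^m)$ and all $\bs,\bt\in[0,T]^m$ we have
\begin{equation}\label{estimate}
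|\langle f,\mu_\bt\rangle-\langle f,\mu_\bs\rangle|
\le\|f\|_\hom\sum_{i=1}^m\langle|\xi_{t_i}-\xi_{s_i}|,\mu\rangle
\le\|f\|_\hom\sum_{i=1}^m|V(t_i)-V(s_i)|\,.
\end{equation}
\end{remark}

\section{Helly's Theorem}

We now prove the main result. For a function $V$ of one variable we write
$V(\bt):=(V(t_1),\dots,V(t_m))$.

\begin{theorem}\label{Helly}
Let $t_0\in[0,T]$, let $C$ and $C_*$ be finite constants, and suppose that the
systems $\mu^k\in SGY([0,T],X;\Xi)$ satisfy
$$
\Var(\mu^k;0,T)\le C\qquad\hbox{and}\qquad\|\mu^k_{t_0}\|_*\le C_*
$$
for every $k$. Then one can find a left continuous system
$\mu\in SGY([0,T],X;\Xi)$, with
\begin{equation}\label{bounds}
\Var(\mu;0,T)\le C\qquad\hbox{and}\qquad
\|\mu_t\|_*\le C_*+C\quad\hbox{for every }t\in[0,T]\,,
\end{equation}
a set $\Theta\subset[0,T]$, with $0\in\Theta$ and $[0,T]\setminus\Theta$ at most
countable, and a subsequence along which
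\begin{equation}\label{convergence}
\mu^k_{t_1\dots t_m}\wto\mu_{t_1\dots t_m}
\quad\hbox{weakly}^*\hbox{ in }GY(X;\Xi^m)
\end{equation}
for all $m$ and all $t_1<\dots<t_m$ in $\Theta$.
\end{theorem}

\begin{proof}
{\it Step 1. Factorization.\/}
Let $V_k(t):=\Var(\mu^k;0,t)\in[0,C]$. For $m\ge1$, $f\in\cF(\Xi^m)$, and
$\br\in[0,C]^m$ we set
$$
g_k^f(\br):=\inf_{\bs\in[0,T]^m}
\Big\{\langle f,\mu^k_\bs\rangle+\|f\|_\hom\sum_{i=1}^m|r_i-V_k(s_i)|\Big\}\,.
$$
Since $f\ge0$ and $\bs=(t_0,\dots,t_0)$ is admissible, we have
\begin{equation}\label{boundg}
0\le g^f_k\le m\,\|f\|_\hom\,(C_*+C)\,.
\end{equation}
Like the functions in braces, $g^f_k$ is Lipschitz in each $r_i$ with constant
$\|f\|_\hom$. When $\br=V_k(\bt)$, estimate \eqref{estimate} says that the
infimum is attained at $\bs=\bt$, so that
\begin{equation}\label{factor}
\langle f,\mu^k_\bt\rangle=g^f_k(V_k(\bt))\qquad\hbox{for every }\bt\in[0,T]^m\,.
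\end{equation}

\medskip
\noindent
{\it Step 2. Passage to the limit.\/}
There are only countably many pairs $(m,f)$. By the theorems of Helly and
Arzel\`a--Ascoli there is a diagonal subsequence along which $V_k$ converges
pointwise to a nondecreasing function $V$, and each $g^f_k$ converges uniformly
to a continuous function $g^f$. By \eqref{factor} and Remark~\ref{limits} there
is a compatible system $\nu$ such that, for all $m$, $f\in\cF(\Xi^m)$, and
$\bt\in[0,T]^m$,
\begin{equation}\label{nu}
\mu^k_\bt\wto\nu_\bt\qquad\hbox{and}\qquad
\langle f,\nu_\bt\rangle=g^f(V(\bt))\,.
\end{equation}
Let $\theta_j:=j/(j+1)$ and $V^-(t):=\lim_j V(\theta_jt)$. Thus $V^-$ is the left
continuous representative of $V$, with $V^-(0)=V(0)$. For every $j$ the family
$\bt\mapsto\nu_{\theta_j\bt}$ is a compatible system. By \eqref{nu} and
Remark~\ref{limits} there is a compatible system $\mu$ such that
\begin{equation}\label{mu}
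\nu_{\theta_j\bt}\wto\mu_\bt\qquad\hbox{and}\qquad
\langle f,\mu_\bt\rangle=g^f(V^-(\bt))\,.
\end{equation}

\medskip
\noindent
{\it Step 3. Conclusion.\/}
Since $g^f$ is continuous and $V^-$ is left continuous, $\mu$ is left continuous
by \eqref{mu} and Lemma~\ref{test}. The set $\Theta:=\{V^-=V\}$ contains $0$, and
its complement is at most countable because $V$ is monotone. For
$\bt\in\Theta^m$ formulas \eqref{nu} and \eqref{mu} give $\nu_\bt=\mu_\bt$, which
proves \eqref{convergence}. The bound on $\|\mu_t\|_*$ follows from \eqref{mu} and
\eqref{boundg}, with $m=1$ and $f=|z|$. Finally, for every partition
$0=a_0<\dots<a_n=T$, inequality \eqref{increment} for $\mu^k$ gives
$$
\sum_{i=1}^n\langle|\xi_{a_i}-\xi_{a_{i-1}}|,\mu\rangle=
\lim_{j\to\infty}\lim_{k\to\infty}
\sum_{i=1}^n\langle|\xi_{\theta_ja_i}-\xi_{\theta_ja_{i-1}}|,\mu^k\rangle\le C\,,
$$
which completes the proof of \eqref{bounds}.
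\end{proof}

\begin{remark}\label{everytime}
By \eqref{nu} the subsequence converges for every finite list of times in
$[0,T]$. Its limit $\nu$ also satisfies \eqref{bounds}, by the argument of Step~3
with $\theta_j$ replaced by $1$. The exceptional set is needed only because the
limit is required to be left continuous.
\end{remark}

\section{Weak$^*$ derivatives}

In this section we show that a system with finite variation can be
differentiated at almost every time. The argument does not use
Theorem~\ref{Helly}.

\begin{definition}\label{defder}
Let $\mu\in SGY([0,T],X;\Xi)$. For $s\ne t$ in $[0,T]$ the {\it difference
quotient\/} $q_{st}=q_{ts}\in GY(X;\Xi)$ is given by
$$
\langle f,q_{st}\rangle:=
\langle f(x,\tfrac{\xi_t-\xi_s}{t-s},\eta),\mu\rangle
\qquad\hbox{for }f\in C^\hom(X{\times}\Xi{\times}\R)\,.
$$
The {\it weak$^*$ derivative\/} $\dot\mu_t$ is the weak$^*$ limit of $q_{st}$ in
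$GY(X;\Xi)$ as $s\to t$, when this limit exists.
\end{definition}

\begin{theorem}\label{derivative}
If $\mu\in SGY([0,T],X;\Xi)$ and $\Var(\mu;0,T)<+\infty$, then $\dot\mu_t$ exists
for a.e.\ $t\in[0,T]$, and $t\mapsto\langle f,\dot\mu_t\rangle$ belongs to
$L^1(0,T)$ for every $f\in C^\hom(X{\times}\Xi{\times}\R)$. For every $h$ as in
Definition~\ref{variation} we have
\begin{gather}
\langle h(\xi),\dot\mu_t\rangle=\frac{d}{dt}\Var_h(\mu;0,t)
\qquad\hbox{for a.e.\ }t\in[0,T]\,,\label{speed}
\\
\int_a^b\langle h(\xi),\dot\mu_t\rangle\,dt\le\Var_h(\mu;a,b)
\qquad\hbox{for }0\le a\le b\le T\,.\label{inequality}
\end{gather}
\end{theorem}

For the proof we need a lemma on functions of intervals. Let
$F(s,t)\in[0,+\infty)$ be defined for $0\le s\le t\le T$, and assume that
\begin{equation}\label{subadd}
F(t,t)=0\qquad\hbox{and}\qquad F(r,t)\le F(r,s)+F(s,t)
\quad\hbox{for }r\le s\le t\,.
\end{equation}
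Let $G(a,b)$ be the supremum of $\sum_iF(t_{i-1},t_i)$ over all partitions of
$[a,b]$. These sums do not decrease when a point is added to the partition,
hence
\begin{equation}\label{additive}
G(a,c)=G(a,b)+G(b,c)\qquad\hbox{for }a\le b\le c\,,
\end{equation}
where the value $+\infty$ is allowed.

\begin{lemma}\label{subadditive}
Assume that $G(0,T)<+\infty$ and let $L(t):=G(0,t)$. Then for a.e.\ $t\in(0,T)$
$$
\lim_{\delta\to0^+}\frac{F(t-\delta,t)}{\delta}=
\lim_{\delta\to0^+}\frac{F(t,t+\delta)}{\delta}=\dot L(t)\,.
$$
\end{lemma}

\begin{proof}
By \eqref{additive} the function $L$ is nondecreasing and
$D(s,t):=L(t)-L(s)-F(s,t)\ge0$. Since $L$ is differentiable a.e., it suffices to
show that
$$
\omega(t):=\limsup_{\delta\to0^+}\frac{D(t-\delta,t)+D(t,t+\delta)}{2\delta}
$$
vanishes a.e. Let $D_a:=D(a,\cdot)$. By \eqref{subadd} we have
$D(s,t)\le D_a(t)-D_a(s)$ for $a\le s\le t$. Therefore $D_a$ is nondecreasing and
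$\omega\le\dot D_a$ a.e.\ in $(a,T)$. If $\Lone$ denotes the Lebesgue outer
measure, for $\e>0$ and $a<b$ we obtain
$$
\e\,\Lone(\{\omega>\e\}\cap(a,b))\le\int_a^b\dot D_a(t)\,dt\le D(a,b)\,.
$$
Summing over the intervals of a partition of $[0,T]$ gives
$$
\e\,\Lone(\{\omega>\e\})\le L(T)-\sum_iF(t_{i-1},t_i)\,.
$$
The infimum of the right-hand side over all partitions is $0$, so $\omega=0$
a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{derivative}]
For $f\in\cS(\Xi)$ and $s\le t$ we set
$$
F_f(s,t):=\langle f(x,\xi_t-\xi_s,(t-s)\eta),\mu\rangle\,.
$$
Since $f$ is subadditive, $F_f$ satisfies \eqref{subadd}. By Remark~\ref{norm} and
\eqref{increment}, with $V(t):=\Var(\mu;0,t)$,
$$
0\le F_f(s,t)\le\|f\|_\hom\big(V(t)-V(s)+(t-s)\lambda(X)\big)\,.
$$
Hence Lemma~\ref{subadditive} applies to $F_f$; let $L_f$ be the corresponding
nondecreasing function. By homogeneity $F_f(s,t)=(t-s)\langle f,q_{st}\rangle$ for
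$s<t$, so that
\begin{equation}\label{limitq}
\lim_{s\to t}\,\langle f,q_{st}\rangle=\dot L_f(t)
\qquad\hbox{for a.e.\ }t\in[0,T]\,.
\end{equation}
Outside a single null set this holds for all $f$ in the countable set
$\cF(\Xi)$, and there $\dot\mu_t$ exists by Lemma~\ref{test}.

For $f\in\cF(\Xi)$ the function $\langle f,\dot\mu_t\rangle=\dot L_f(t)$ is
integrable. In particular so is $\|\dot\mu_t\|_*=\langle|z|,\dot\mu_t\rangle$. For a
general $f$ the function $\langle f,\dot\mu_t\rangle$ is measurable by the density
statement in Lemma~\ref{test}, and its modulus is at most
$\|f\|_\hom\|\dot\mu_t\|_*$, so it is integrable too.

Finally, $f(x,\xi,\eta):=h(\xi)$ belongs to $\cS(\Xi)$, and for this choice
$L_f(t)=\Var_h(\mu;0,t)$. Thus \eqref{speed} follows from \eqref{limitq}. By
\eqref{additive} we have $L_f(b)-L_f(a)=\Var_h(\mu;a,b)$, and \eqref{inequality}
follows from Lebesgue's Theorem.
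\end{proof}

\section{Absolute continuity}

In this section we show that \eqref{inequality} is an equality for absolutely
continuous systems.

\begin{definition}\label{abscont}
A system $\mu\in SGY([0,T],X;\Xi)$ is {\it absolutely continuous\/} if to each
$\e>0$ there corresponds $\delta>0$ such that
$\sum_i\langle|\xi_{b_i}-\xi_{a_i}|,\mu\rangle\le\e$ whenever $(a_i,b_i)$ are
finitely many disjoint intervals in $[0,T]$ of total length at most $\delta$.
\end{definition}

\begin{theorem}\label{ac}
Let $\mu\in SGY([0,T],X;\Xi)$ be absolutely continuous and let $h$ be as in
Definition~\ref{variation}. Then $\Var(\mu;0,T)<+\infty$ and
$$
\Var_h(\mu;a,b)=\int_a^b\langle h(\xi),\dot\mu_t\rangle\,dt
\qquad\hbox{for }0\le a\le b\le T\,.
$$
\end{theorem}

\begin{proof}
Let $\e$, $\delta$, and $(a_i,b_i)$ be as in Definition~\ref{abscont}.
Subdividing the intervals does not change their total length, hence
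$\sum_i\Var(\mu;a_i,b_i)\le\e$. By \eqref{additive} both $\Var$ and $\Var_h$ are
additive on adjacent intervals. It follows that $\Var(\mu;0,T)<+\infty$ and,
since $h(\xi)\le c\,|\xi|$ for some constant $c$, that
$t\mapsto\Var_h(\mu;0,t)$ is absolutely continuous. It remains to integrate
\eqref{speed} over $[a,b]$.
\end{proof}

\end{document}
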